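# From nearly invariant to invariant measures: integrating the fixed vectors of the Wasserstein derivative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kloeckner showed that infinitely many independent tangent vectors to Wasserstein space at Lebesgue measure are fixed by the derivatives of both ×2 and ×3. Such vectors generate *nearly* invariant measures. We prove that each of them is the velocity of a curve of *exactly* invariant measures. The same holds for every finite commuting family of diagonalizable surjective toral endomorphisms, and for every $C^2$ expanding map or volume-preserving Anosov diffeomorphism. On the circle, and for a single hyperbolic map, we obtain bi-Lipschitz balls of invariant measures. For a class of higher-rank actions in dimension at least 3, all fixed vectors are integrable although every rectifiable curve of invariant measures is constant.

## 1. Introduction

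Let $M$ be a closed connected Riemannian $n$-manifold, and let $m=\rho\,\mathrm{vol}$ be a probability measure with positive $C^1$ density. Write $\|\cdot\|$ for the $L^2(m)$ norm and $W$ for the quadratic Wasserstein distance on the space $\mathcal P(M)$ of probability measures. The tangent space $\mathrm{Tan}$ at $m$ is the $L^2(m)$-closure of the smooth gradient fields. Put
$$\operatorname{Exp}(v)=(x\mapsto\exp_x v(x))_\#m .$$
A curve with $\mu_0=m$ has *velocity* $v\in\mathrm{Tan}$ if $W(\mu_t,\operatorname{Exp}(tv))=o(t)$. If $T$ preserves $m$, the derivative $D_T$ of $T_\#$ at $m$ sends $v$ to the velocity of $T_\#\operatorname{Exp}(tv)$.

For a family $\Gamma$ of maps preserving $m$, set
$$I_\Gamma=\{\mu\in\mathcal P(M): T_\#\mu=\mu\ \ \forall T\in\Gamma\},\qquad E_\Gamma=\{v\in\mathrm{Tan}: D_Tv=v\ \ \forall T\in\Gamma\}.$$
Call $v$ **integrable** if it is the velocity of a continuous curve $(\mu_t)_{|t|<\varepsilon}$ in $I_\Gamma$. Integrable vectors lie in $E_\Gamma$. This paper concerns the converse.

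### Previous results

Kloeckner [Kl] computed $D_T$ for $C^2$ expanding circle maps and showed that $E_T$ is infinite-dimensional. He deduced bi-Lipschitz embeddings $F$ of balls of any dimension into $\mathcal P(\mathbb T)$ with
$$W(T_\#F(a),F(a))=o(|a|),$$
where $F(a)$ is atomless for almost every $a$. He also proved that $E_{\{\times2,\times3\}}$ is infinite-dimensional, so an infinitesimal version of Furstenberg's conjecture fails.

The strongest extension I know is due to Finamore, Gomes and Rodrigues [FGR]. They compute $D_T$ for $C^2$ covering maps of closed manifolds. For pairs of commuting expanding integer matrices with coprime determinants, they show that $E_\Gamma$ is infinite-dimensional and construct embedded families of nearly invariant measures. They leave open whether $E_T\ne0$ in general.

Both papers obtain invariance only to first order. Moreover, nontrivial smooth families of Gibbs measures of the doubling map are not absolutely continuous curves for $W$ [GKLM, Theorem E].

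### New results

**Theorem A.** Let $\Gamma=\{A_1,\dots,A_r\}$ be commuting nonsingular integer matrices acting on $\mathbb T^n$, with $m$ the Lebesgue measure. Suppose they are diagonalizable over $\mathbb C$. Then $E_\Gamma$ is infinite-dimensional and every vector of $E_\Gamma$ is integrable.

More precisely, there is a continuous map $F:E_\Gamma\to I_\Gamma$ such that $F(0)=m$, $F(v)$ is finitely supported for $v\neq0$, and
$$W(F(tv),\operatorname{Exp}(tv))=o(t)$$
uniformly for $v$ in compact sets. Without diagonalizability, the same holds on the infinite-dimensional closed subspace $E^{ss}_\Gamma\subset E_\Gamma$ defined in §4.

In particular, the tangent cone at Lebesgue measure to the set of ×2,×3-invariant measures is the whole of Kloeckner's space $E_2\cap E_3$.

**Theorem B.** Let $T$ be a $C^2$ expanding map of $M$ with absolutely continuous invariant measure $m$, or a $C^2$ Anosov diffeomorphism preserving $m$. Then $E_T$ is infinite-dimensional. Every $v\in E_T$ is the velocity of a continuous curve of equilibrium states of Hölder potentials. These measures are invariant, mixing, atomless and fully supported.

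For expanding maps the density $\rho$ is automatically positive and $C^1$ [Kr]. Theorem B settles the nonvanishing question of [FGR] for both classes of maps.

**Theorem C.** Assume the setting of Theorem B, or that of Theorem A with $n=1$. For every finite-dimensional $V\subset E_\Gamma$ there is a bi-Lipschitz embedding $F$ of a ball about $0$ in $V$ into $(I_\Gamma,W)$, with $F(0)=m$ and
$$W(F(a),\operatorname{Exp}(a))=o(\|a\|).$$
In the setting of Theorem B, every $F(a)$ is atomless.

Thus Kloeckner's invariance defect $o(|a|)$ can be replaced by $0$. For commuting maps in higher dimension, Lipschitz families can fail to exist.

**Theorem D.** Let $n\ge3$ and let $\Gamma=\{A_1,A_2\}$ be commuting nonsingular integer matrices. Suppose that $A_1$ is expanding, that all its positive powers have irreducible characteristic polynomial over $\mathbb Q$, and that $A_1^iA_2^j\ne\mathrm{Id}$ for $(i,j)\in\mathbb Z^2\setminus\{0\}$. Then every rectifiable curve in $(I_\Gamma,W)$ is constant.

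An example is multiplication by $3+\sqrt[3]2$ and by $2$ on $\mathbb Z[\sqrt[3]2]$. Under these hypotheses $A_2$ lies in the field $\mathbb Q[A_1]$, so Theorem A also applies. Kloeckner [Kl, §1.4] asked whether a $C^1$ curve of atomless ×2,×3-invariant measures starting at $m$ must be constant. Theorem D proves the analogue for these actions, although their first-order rigidity fails.

Throughout, $C$ denotes constants and $\theta$ denotes numbers in $(0,1)$. Both may change from line to line.

## 2. Linearization

For a distribution $\sigma$ with $\sigma(1)=0$, put
$$\|\sigma\|_*=\sup\{|\sigma(u)|:u\in C^\infty,\ \|\nabla u\|\le1\}.$$
The real distributions of finite norm form a Hilbert space $\mathcal H$, the dual of $H^1(M)/\mathbb R$. The formula
$$Jv(u)=\int\langle\nabla u,v\rangle\,dm$$
defines an isometric isomorphism $J:\mathrm{Tan}\to\mathcal H$.

We use the following description of curves [AGS, Theorem 8.3.1], [Gi, Theorem 1.28]. If a weakly continuous curve solves $\partial_t\mu_t+\operatorname{div}(v_t\mu_t)=0$, then $W(\mu_a,\mu_b)\le\int_a^b\|v_t\|_{L^2(\mu_t)}dt$. Conversely, a 1-Lipschitz curve solves this equation for some field with $\|v_t\|_{L^2(\mu_t)}\le1$ for almost every $t$.

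The next inequality is due to Peyre [Pe].

**Lemma 1.** If $\mu,\nu\in\mathcal P(M)$ and $\mu\ge m/2$, then $W(\mu,\nu)\le3\|\mu-\nu\|_*$.

*Proof.* We may assume $\nu-\mu=Jv$. The measures $\mu_s=(1-s)\mu+s\nu$ satisfy $dm/d\mu_s\le2/(1-s)$. They solve the continuity equation with $v_s=v\,dm/d\mu_s$. Hence
$$W(\mu,\nu)\le\|v\|\int_0^1\sqrt{2/(1-s)}\,ds\le3\|v\|.\qquad\square$$

Let $w$ be a smooth gradient. For small $t$, the map $x\mapsto\exp_x tw(x)$ is a diffeomorphism, and $\operatorname{Exp}(tw)=\rho_tm$ with $\rho_t=1+O(t)$ uniformly. So $(\rho_t-1)/t$ is bounded in $L^2$, and $(\rho_t-1)m/t\to Jw$ as distributions. By Rellich's theorem,
$$\|\operatorname{Exp}(tw)-m-tJw\|_*=o(t).\tag{1}$$

For tangent vectors $a,b$ at $x$ with $|b|\le1$, we have $d(\exp_xa,\exp_xb)\le C|a-b|$. This follows from smoothness if $|a|\le2$, and from boundedness of $M$ otherwise. Thus, for vector fields,
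$$W(\operatorname{Exp}a,\operatorname{Exp}b)\le C\|a-b\|\qquad\text{if }\|b\|_\infty\le1.\tag{2}$$
On a flat torus, (2) holds with $C=1$ for all $a,b$.

**Lemma 2.** Let $\mathcal K\subset\mathrm{Tan}$ be compact and $\varepsilon>0$. For all small $|t|$, all $v\in\mathcal K$ and all $\mu\in\mathcal P(M)$,
$$W(\mu,\operatorname{Exp}(tv))\le3\|\mu-m-tJv\|_*+\varepsilon|t|.$$

*Proof.* Choose finitely many smooth gradients such that each $v\in\mathcal K$ is within $\delta$ of one of them, say $w$. For small $t$ we have $\operatorname{Exp}(tw)\ge m/2$. Lemma 1, (1) and (2) give
$$W(\mu,\operatorname{Exp}(tv))\le3\|\mu-m-tJv\|_*+(3+C)\delta|t|+o(t),$$
uniformly in $v$ and $\mu$. Take $\delta$ small. $\square$

Let $T$ be Lipschitz and preserve $m$. Then $u\mapsto u\circ T$ is bounded on $H^1$. Its adjoint on $\mathcal H$ extends the push-forward of signed measures, and we also denote it by $T_\#$.

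**Proposition 3.** The derivative $D_T$ exists and equals $J^{-1}T_\#J$. Hence $JE_\Gamma$ is the space of $\Gamma$-invariant elements of $\mathcal H$.

*Proof.* Let $v'=J^{-1}T_\#Jv$, and let $w$ be a smooth gradient. By (1),
$$\|T_\#\operatorname{Exp}(tw)-m-tJv'\|_*\le C|t|\,\|v-w\|+o(t).$$
Since $T_\#$ is Lipschitz for $W$, (2) and Lemma 2 give
$$W(T_\#\operatorname{Exp}(tv),\operatorname{Exp}(tv'))\le C|t|\,\|v-w\|+o(t).$$
Divide by $|t|$, let $t\to0$, and then let $w\to v$. $\square$

A curve with velocity $v$ satisfies $\mu_t(u)=m(u)+tJv(u)+o(t)$ for smooth $u$. So velocities are unique, and integrable vectors do lie in $E_\Gamma$.

## 3. Two arithmetic lemmas

Let $A_1,\dots,A_r$ be commuting nonsingular integer matrices. Put $B_s=A_s^{\mathsf T}$ and $\Delta=\prod_s|\det A_s|$. Let $S$ be the monoid generated by the $B_s$.

The nilpotent parts of the $B_s$ in their Jordan decompositions are commuting rational matrices. Their common kernel is therefore a nonzero rational subspace, and each $B_s$ maps it onto itself. Let $\Lambda$ be its intersection with $\mathbb Z^n$. The $B_s$ are simultaneously diagonalizable on $\Lambda\otimes\mathbb C$, and $\mathbb Z^n/\Lambda$ is free. In the diagonalizable case $\Lambda=\mathbb Z^n$.

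Let $\mathbb K$ be the Galois number field generated by all the eigenvalues. For $q$ coprime to $\Delta$, the monoid $S$ acts on $\Lambda/q\Lambda\subset\mathbb Z^n/q\mathbb Z^n$ through a finite abelian group $G_q$.

We first find moduli for which $G_q$ is very small. The idea of using primes $p$ for which the numbers $p-1$ have a small common multiple comes from work on small values of Carmichael's function; see [EPS].

**Lemma 4.** There are integers $q_1\mid q_2\mid\cdots$ coprime to $\Delta$, and $\delta>0$, such that every positive integer coprime to $\Delta$ divides some $q_j$, and
$$\log q_j\sim\delta j,\qquad\log|G_{q_j}|=o(j).$$

*Proof.* Let $L_j=\operatorname{lcm}\{p-1:p\le j\text{ prime}\}$. We claim that $\log L_j=o(j)$.

Fix an integer $a_0$. If a prime $\ell>j/a_0$ divides $L_j$, then $a\ell+1$ is prime for some $1\le a<a_0$. For fixed $a$, Brun's sieve [HR] shows that there are $O_a(j/\log^2j)$ primes $\ell\le j$ with $a\ell+1$ prime. So $L_j$ has at most $(1/a_0+o(1))j/\log j$ distinct prime factors. Every prime power dividing $L_j$ is at most $j$. Hence $\log L_j\le(1/a_0+o(1))j$, which proves the claim.

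Let $f\in\mathbb Z[X]$ be the monic squarefree polynomial whose roots are the eigenvalues of all the $B_s$. Then $f(B_s)=0$ on $\Lambda$. Let $\Pi$ be the set of primes that split completely in $\mathbb K$ and do not divide $\Delta f(0)\operatorname{disc}f$. For $p\in\Pi$, the polynomial $f$ divides $X^{p-1}-1$ modulo $p$. So $B_s^{p-1}$ is the identity on $\Lambda/p\Lambda$.

Let $Q_j$ be the product of the primes $p\le j$ in $\Pi$. Then $|G_{Q_j}|\le L_j^r$. The prime ideal theorem gives $\log Q_j\sim j/[\mathbb K:\mathbb Q]$.

Finally, let $b_j$ be the largest divisor of $\lfloor\log j\rfloor!$ coprime to $\Delta$, and put $q_j=\operatorname{lcm}(b_j,Q_j)$. Then $\log b_j=o(j)$ and $|G_{q_j}|\le b_j^{n^2}L_j^r$. $\square$

For $R\ge1$, let $j(R)$ be the least $j$ with $q_j\ge R$. Lemma 4 gives $|G_{q_j}|\le Cq_{j-1}^{1/4}$, and so
$$|G_{q_{j(R)}}|\le CR^{1/4}.\tag{3}$$

Write $k\sim k'$ if $\gamma k=\gamma'k'$ for some $\gamma,\gamma'\in S$. This is an equivalence relation on $\mathbb Z^n$, and $\Lambda$ is a union of classes. To show that congruences separate the classes we use the following result.

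**Chevalley's theorem** [Ch, Théorème 1]. *Let $U\subset\mathbb K^\times$ be a finitely generated group, and let $N,b$ be positive integers. There is a positive integer $q$ coprime to $b$ such that every element of $U$ congruent to $1$ modulo $q$ is the $N$-th power of an element of $U$.*

Here an element is congruent to $1$ if it is a quotient of two algebraic integers that are prime to $q$ and congruent modulo $q$.

**Lemma 5.** Let $k_0\in\Lambda$ and $k\in\mathbb Z^n$. Suppose that for every $q$ coprime to $\Delta$ there is $\gamma\in S$ with $k\equiv\gamma k_0\pmod q$. Then $k\sim k_0$.

*Proof.* The image of $k$ in $\mathbb Z^n/\Lambda$ is divisible by arbitrarily large integers. So $k\in\Lambda$, and the congruences hold modulo $q\Lambda$. Since $G_q$ is a group, the hypothesis is symmetric in $k$ and $k_0$.

Choose a basis $(\ell_i)$ of $\operatorname{Hom}(\Lambda,\mathbb K)$ taking algebraic integer values, with $\ell_i\circ\gamma=\chi_i(\gamma)\ell_i$ for $\gamma\in S$. Each $\chi_i(\gamma)$ is an algebraic integer dividing a power of $\Delta$. For each $q$ coprime to $\Delta$, some $\gamma$ satisfies
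$$\ell_i(k)\equiv\chi_i(\gamma)\ell_i(k_0)\pmod q\quad\text{for all }i.\tag{4}$$
Hence $\ell_i(k_0)=0$ implies $\ell_i(k)=0$. The converse follows by symmetry.

Let $I=\{i:\ell_i(k_0)\ne0\}$, and put $z_i=\ell_i(k)/\ell_i(k_0)$ for $i\in I$. Let $U\subset\mathbb K^\times$ be generated by the $z_i$ and the $\chi_i(B_s)$. Let $X\subset U^I$ be the subgroup generated by the vectors $(\chi_i(B_s))_{i\in I}$.

Given $N$, take $q$ from Chevalley's theorem with $b=\Delta\prod_{i\in I}|\mathrm{Norm}\,\ell_i(k_0)|$. By (4), each $z_i/\chi_i(\gamma)$ is congruent to $1$ modulo $q$, so it is an $N$-th power in $U$.

The image of $z=(z_i)$ in the finitely generated abelian group $U^I/X$ is therefore an $N$-th power for every $N$. So it is trivial. Thus there are $\gamma,\gamma'\in S$ with $z_i=\chi_i(\gamma)/\chi_i(\gamma')$ for all $i\in I$. This means $\gamma'k=\gamma k_0$. $\square$

## 4. Proof of Theorem A

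Let $e_k(x)=e^{2\pi ik\cdot x}$ and $\hat\sigma(k)=\sigma(e_{-k})$. Then
$$\|\sigma\|_*^2=\sum_{k\ne0}\frac{|\hat\sigma(k)|^2}{4\pi^2|k|^2}.$$
Since $e_k\circ A_s=e_{B_sk}$, the distribution $\sigma$ is invariant exactly when $\hat\sigma$ is constant on classes. Define
$$E_\Gamma^{ss}=\{v\in E_\Gamma:\widehat{Jv}\text{ is supported in }\Lambda\}.$$
In the diagonalizable case $E^{ss}_\Gamma=E_\Gamma$.

**Step 1: counting.** Let $O\subset\Lambda\setminus\{0\}$ be a class, and put $O_j=O+q_j\mathbb Z^n$. The reduction of $O$ modulo $q_j$ is a single $G_{q_j}$-orbit. The sets $O_j$ decrease, and $\bigcap_jO_j=O$ by Lemmas 4 and 5.

If $1\le R\le q_j$, then $O_j\subset O_{j(R)}$. The cube $[-R,R]^n$ contains at most $3^n$ representatives of each residue modulo $q_{j(R)}$. So (3) gives
$$\#(O_j\cap[-R,R]^n)\le CR^{1/4}\qquad(1\le R\le q_j).\tag{5}$$
Summing over dyadic shells, we obtain, uniformly in $j$,
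$$\sum_{k\in O_j,\ R<|k|_\infty\le q_j}|k|^{-2}\le CR^{-7/4}.\tag{6}$$

In particular, the distribution $\xi_O=\sum_{k\in O}e_k$ has finite norm. By (5), finitely many classes cannot cover $\Lambda\setminus\{0\}$. So the $\xi_O$ form an infinite orthogonal basis of the complexification of $JE_\Gamma^{ss}$. The finite sums
$$\xi=\sum_Oc_O\xi_O,\qquad c_{-O}=\overline{c_O},\tag{7}$$
are dense in $JE^{ss}_\Gamma$.

**Step 2: invariant signed measures.** Fix $\xi=Jv$ as in (7). Let $m_q$ be the uniform probability measure on $q^{-1}\mathbb Z^n/\mathbb Z^n$. On this group, for $q=q_j$, define the real function
$$h_j=\sum_Oc_O\sum_{k\in O_j/q_j\mathbb Z^n}e_k,$$
and put $\sigma_j=h_jm_{q_j}$.

Each $A_s$ permutes the group and preserves $h_j$. So $m_{q_j}$ and $\sigma_j$ are invariant. Also
$$\|h_j\|_\infty\le C|G_{q_j}|,\qquad\hat\sigma_j=\sum_Oc_O\mathbf 1_{O_j}.\tag{8}$$
Thus $\hat\sigma_j\to\hat\xi$ pointwise and boundedly, and $\sigma_j$ has total mass zero for large $j$.

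Let $\kappa_q$ be a nonnegative trigonometric polynomial of integral $1$, with frequencies in $\{|k|_\infty<q\}$, such that $\int d(x,0)^2\kappa_q\,dm\le Cq^{-2}$. A product of Jackson kernels has these properties. Then $|\hat\kappa_q|\le1$, $\hat\kappa_q\to1$ pointwise, and
$$m_q*\kappa_q=m,\qquad W(\mu,\mu*\kappa_q)\le C/q\quad\text{for all }\mu\in\mathcal P(\mathbb T^n).$$
Pointwise convergence of Fourier coefficients and the uniform tail bound (6) give
$$\|\sigma_j*\kappa_{q_j}-\xi\|_*\to0.\tag{9}$$

**Step 3: positivity.** For small $t\ne0$, take $j=j(t^{-2})$ and
$$\mu_t=(1+th_j)\,m_{q_j}.$$
By (3) and (8), $\|th_j\|_\infty\le C|t|^{1/2}$. So $\mu_t$ is a finitely supported invariant *probability* measure.

We have $\mu_t*\kappa_{q_j}=m+t\,\sigma_j*\kappa_{q_j}$ and $1/q_j\le t^2$. By (9) and Lemma 2,
$$W(\mu_t,\operatorname{Exp}(tv))\le Ct^2+W(\mu_t*\kappa_{q_j},\operatorname{Exp}(tv))=o(t).$$

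**Step 4: the map $F$.** Let $\mathcal C$ be the convex set of finitely supported measures in $I_\Gamma$. Put $\beta(v)=\inf_{\mu\in\mathcal C}W(\mu,\operatorname{Exp}v)$. The function $\beta$ is 1-Lipschitz, and $\beta(0)=0$ because $m_{q_j}\to m$. Step 3 gives $\beta(tv)=o(t)$ for a dense set of $v\in E_\Gamma^{ss}$. By the Lipschitz bound, this holds uniformly on compact subsets of $E^{ss}_\Gamma$.

The open sets
$$\{v\ne0:W(\mu,\operatorname{Exp}v)<\beta(v)+\|v\|^2\},\qquad\mu\in\mathcal C,$$
cover the metric space $E^{ss}_\Gamma\setminus\{0\}$. Take a subordinate locally finite partition of unity $(p_\mu)$. Set $F(v)=\sum_\mu p_\mu(v)\mu$ and $F(0)=m$. Since $W^2(\cdot,\nu)$ is convex,
$$W(F(v),\operatorname{Exp}v)\le\beta(v)+\|v\|^2.$$
So $F$ is continuous, including at $0$, and has the required properties. $\square$

## 5. Proof of Theorem B

We use standard thermodynamic formalism [Bo, PP, Ru]. The measure $m$ is the equilibrium state of the Hölder potential $\psi=-\log|\det DT|_{E^u}|$, where $E^u=TM$ in the expanding case. For Lipschitz $\varphi$, let $\mu_\varphi$ be the unique equilibrium state of $\psi+\varphi$. It is mixing, atomless and fully supported, and it depends weakly continuously on $\varphi$.

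Correlations of Lipschitz functions under $m$ decay exponentially. For Lipschitz $u$, with $S_N$ denoting Birkhoff sums,
$$\xi_\varphi(u):=\frac d{dt}\Big|_{0}\mu_{t\varphi}(u)=\mathsf V(u,\varphi),\qquad \mathsf V(u,\varphi):=\lim_{N}\frac1N\operatorname{Cov}_m(S_Nu,S_N\varphi).$$

For $u\in H^1$ and $0<r\le1$, mollification gives a smooth function $u^r$ with
$$\|u-u^r\|\le Cr\|\nabla u\|,\qquad\operatorname{Lip}(u^r)\le Cr^{-n}\|\nabla u\|.\tag{10}$$

**Lemma 6.** For every Lipschitz $\varphi$ we have $\xi_\varphi\in JE_T$. If $\|\varphi\|_{\rm Lip}$ is small enough, then
$$\|\mu_\varphi-m-\xi_\varphi\|_*\le C\|\varphi\|_{\rm Lip}^2 .$$

*Proof.* A Markov partition gives a Hölder coding $\pi$ by a mixing subshift of finite type, with shift map $\tau$. It is one-sided in the expanding case and two-sided in the Anosov case. By Sinai's lemma, the lifted potentials are cohomologous to elements of a Hölder space $\mathcal B$ on the one-sided shift. This replacement is a bounded linear operation.

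Let $\|\varphi\|_{\rm Lip}\le1$. Apply analytic perturbation theory to the simple isolated leading eigenvalue of the Ruelle operator of $\psi+z\varphi$ [PP, Chapter 4], and normalize by the eigenvalue and eigenfunction. For complex $|z|<r_0$ we obtain operators
$$Q_zf(x)=\sum_{\tau y=x}e^{g_z(y)}f(y)$$
and functionals $\nu_z\in\mathcal B^*$, with $Q_z1=1$, $\nu_zQ_z=\nu_z$ and $\nu_z(1)=1$. Both $g_z\in\mathcal B$ and $\nu_z$ are holomorphic and bounded, uniformly in $\varphi$.

Since $Q_z(f\circ\tau)=f$, the functional $\nu_z$ is shift-invariant. So it is also defined on two-sided cylinders. For real $z$ it is the Gibbs measure projecting to $\mu_{z\varphi}$.

Let $[\omega]$ be a cylinder of length $N$. Then $Q_z^N\mathbf 1_{[\omega]}(x)$ equals $\exp(S_Ng_z(\omega x))$ if $\omega x$ is admissible, and $0$ otherwise. By bounded distortion, its $\mathcal B$-norm is at most $C$ times its supremum norm. The bound $|g_z-g_0|\le C|z|$ and the Gibbs property of $\nu_0$ give
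$$|\nu_z[\omega]|=|\nu_z(Q_z^N\mathbf 1_{[\omega]})|\le Ce^{C|z|N}\nu_0[\omega].\tag{11}$$

Let $u$ be smooth with $m(u)=0$ and $\|\nabla u\|\le1$. Let $u_N$ be the $\nu_0$-conditional expectation of $u\circ\pi$ given the coordinates $|i|\le N$. The images of these cylinders have exponentially small diameter. Taking $r$ exponentially small in (10), at a slow enough rate, gives
$$\|u\circ\pi-u_N\|_{L^2(\nu_0)}\le C\theta^N.$$
By (11), $|\nu_z(u_{N+1}-u_N)|\le Ce^{C|z|N}\theta^N$. Also $|\nu_z(u_0)|\le C$, by (11) and the Poincaré inequality.

So on a smaller disc, independent of $u$ and $\varphi$, the functions $z\mapsto\nu_z(u_N)$ converge uniformly to a holomorphic function bounded by $C$. For real $z$ the limit is $\mu_{z\varphi}(u)$, because $u_N\to u\circ\pi$ uniformly.

Cauchy's estimates give $|\xi_\varphi(u)|\le C$ and $|\mu_{t\varphi}(u)-t\xi_\varphi(u)|\le Ct^2$ for small real $t$. This is the asserted bound. Finally, $\xi_\varphi$ is invariant, being the limit in $\mathcal H$ of $(\mu_{t\varphi}-m)/t$. $\square$

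The next lemma is a Livšic-type regularity statement. Related results appear in [Ll] and [Gu]. The latter also proves, for smooth Anosov flows, a density statement analogous to Lemma 8.

**Lemma 7.** If $u\in H^1$, $w\in L^2$ and $u=w\circ T-w$, then $w\in H^1$.

*Proof.* We may assume $m(w)=0$.

*Expanding case.* Let $P$ be the $L^2(m)$-adjoint of composition with $T$. Then
$$Pf(x)=\sum_{Ty=x}g(y)f(y),\qquad g=\frac{\rho}{(\rho\circ T)\,|\det DT|}\in C^1.$$
Inverse branches of $T^N$ have derivative at most $C\theta^N$. Along each branch, the logarithmic derivative of the weight $\prod_{i<N}g\circ T^i$ is therefore bounded by a convergent geometric series. Hence $|\nabla P^Nf|\le C\theta^NP^N|\nabla f|+CP^N|f|$. Since $P$ is a contraction of $L^2$, we can fix $N$ with
$$\|\nabla P^Nf\|\le\tfrac12\|\nabla f\|+C\|f\|.$$

The functions $w_L=\sum_{j=1}^LP^ju=w-P^Lw$ lie in $H^1$ and are bounded in $L^2$. They satisfy $w_{L+N}=w_N+P^Nw_L$. So $\|\nabla w_{L+N}\|\le\frac12\|\nabla w_L\|+C$, and $(w_L)$ is bounded in $H^1$. By mixing, $w_L\to w$ weakly. Thus $w\in H^1$.

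*Anosov case.* For small $r$, define
$$\mathcal D_r(f)^2=r^{-n-2}\iint_{d(x,y)<r}|f(x)-f(y)|^2\,dm(y)\,dm(x),$$
$$\mathcal D^s_r(f)^2=r^{-\dim E^s-2}\int_M\int_{\mathcal F^s_r(x)}|f(x)-f(y)|^2\,d\mathrm{vol}_s(y)\,dm(x).$$
Here $\mathcal F_r^s(x)$ is the $r$-ball in the stable leaf of $x$. Define $\mathcal D^u_r$ in the same way.

The local stable and unstable holonomies are absolutely continuous, with Jacobians bounded above and below [BS, Chapter 6]. So on small product boxes, $m$ is uniformly comparable to the product of the leaf volumes. This has two consequences.

First, for fixed $r$, the seminorms $\mathcal D_r^s$ and $\mathcal D_r^u$ are continuous on $L^2$. Integrating along geodesics in each leaf gives, uniformly in $r$,
$$\mathcal D^s_r(f)\le C\|df|_{E^s}\|,\qquad\mathcal D^u_r(f)\le C\|df|_{E^u}\|.$$
These bounds hold for smooth $f$, and hence for $f\in H^1$.

Second, for $f\in L^2$,
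$$\mathcal D_r(f)\le C\big(\mathcal D^s_{Cr}(f)+\mathcal D^u_{Cr}(f)\big).$$
Indeed, if $d(x,y)<r$, transversality gives a point $z\in\mathcal F^s_{Cr}(x)\cap\mathcal F^u_{Cr}(y)$. Bound $|f(x)-f(y)|^2$ by $2|f(x)-f(z)|^2+2|f(z)-f(y)|^2$. For fixed $x$ and $z$, the point $y$ ranges in an unstable ball of volume $O(r^{\dim E^u})$. This bounds the integral of the first term, and the second is symmetric.

By mixing, $w$ is the weak $L^2$ limit of both
$$-\sum_{j=0}^{N-1}u\circ T^j=w-w\circ T^N\qquad\text{and}\qquad\sum_{j=1}^Nu\circ T^{-j}=w-w\circ T^{-N}.$$
By hyperbolicity, the stable derivatives of the first sums and the unstable derivatives of the second are bounded in $L^2$. Weak lower semicontinuity of the seminorms gives $\mathcal D_r(w)\le C$ for all small $r$.

In a chart, the mollification of $w$ at scale $r$ has gradient of $L^2$ norm at most $C\mathcal D_{Cr}(w)$, by Cauchy–Schwarz. Hence $w\in H^1$. $\square$

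**Lemma 8.** The vectors $\xi_\varphi$ form a dense, infinite-dimensional subspace of $JE_T$.

*Proof.* Exponential mixing for Lipschitz functions, combined with (10), gives
$$|\operatorname{Cov}_m(u\circ T^j,u')|\le C\theta^j\|\nabla u\|\,\|\nabla u'\|\qquad(u,u'\in H^1,\ j\ge0).$$
So $\mathsf V$ is a bounded bilinear form on $H^1$, and $\xi_\varphi=\mathsf V(\cdot,\varphi)$ on all of $H^1$. If $m(u)=0$, the same estimate gives $\|S_Nu\|^2=N\mathsf V(u,u)+O(1)$.

Suppose that $u\in H^1$ has mean zero and is annihilated by every $\xi_\varphi$. By density of Lipschitz functions, $\mathsf V(u,u)=0$. So $S_Nu$ is bounded in $L^2$. Any weak limit point $w$ of $-\frac1N\sum_{L=1}^NS_Lu$ satisfies $u=w\circ T-w$. By Lemma 7, $w\in H^1$, so every invariant element of $\mathcal H$ annihilates $u$. Density follows by Hilbert space duality.

If $\xi_\varphi=0$, then $\mathsf V(\varphi,\varphi)=0$. So $\varphi$ has the same average on all periodic orbits [PP, Chapter 4]. There are infinitely many periodic orbits, so the kernel of $\varphi\mapsto\xi_\varphi$ has infinite codimension. $\square$

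To finish the proof of Theorem B, let $v\in E_T$. Choose Lipschitz functions $\varphi_j$ with $\xi_{\varphi_j}\to Jv$. Interpolate them linearly to a path $(\varphi_s)_{s\ge1}$, so that $\xi_{\varphi_s}\to Jv$ as $s\to\infty$.

Choose $s(t)$, continuous for $t\neq0$, tending to infinity as $t\to0$ so slowly that $|t|\,\|\varphi_{s(t)}\|_{\rm Lip}^2\to0$. Put $\mu_t=\mu_{t\varphi_{s(t)}}$ and $\mu_0=m$. This curve is continuous, and Lemma 6 gives $\|\mu_t-m-tJv\|_*=o(t)$. By Lemma 2 it has velocity $v$. $\square$

## 6. Proof of Theorem C

In the setting of Theorem B, let $\mathcal N$ be the set of atomless $\nu\in I_\Gamma$ with $\nu-m\in\mathcal H$. In the setting of Theorem A with $n=1$, let $\mathcal N=I_\Gamma$. In that case $\nu-m\in\mathcal H$ automatically, since $\sum k^{-2}<\infty$. We claim that
$$\{c(\nu-m):c\ge0,\ \nu\in\mathcal N\}\ \text{ is dense in }JE_\Gamma.\tag{12}$$

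In the first setting this follows from Lemmas 6 and 8. In the second, take $\xi$ as in (7), and put $c_j=1+\|h_j\|_\infty$ and $\nu_j=m_{q_j}+\sigma_j/c_j$. For large $j$ we have $\nu_j\in I_\Gamma$, and
$$c_j(\nu_j-m)=\sigma_j+c_j(m_{q_j}-m).$$
The first term tends to $\xi$ in $\mathcal H$ by dominated convergence. The second has norm $O(|G_{q_j}|/q_j)$, which tends to $0$ by Lemma 4. This proves (12).

Let $v_1,\dots,v_d$ be an orthonormal basis of $V$, and fix $i$. By (12), choose $c_j^\pm\ge0$ and $\nu_j^\pm\in\mathcal N$ with $\pm c_j^\pm(\nu_j^\pm-m)\to Jv_i$. Choose a strictly decreasing sequence $s_j\to0$ with $\sum_js_j(c_j^++c_j^-)\le1/(2d)$. Define
$$\eta_i(\pm s)=\pm c_j^\pm(\nu_j^\pm-m)\quad\text{for }s_{j+1}<s\le s_j,\qquad\gamma_i(t)=\int_0^t\eta_i(s)\,ds.$$
For either sign of $t$, $\gamma_i(t)$ is a nonnegative combination of the measures $\nu_j^\pm-m$, with total weight at most $1/(2d)$.

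For small $a=\sum a_iv_i$, put
$$F(a)=m+\sum_i\gamma_i(a_i).$$
This is a countable convex combination of $m$ and elements of $\mathcal N$, and $F(a)\ge m/2$. So it is an invariant probability measure, and it is atomless in the setting of Theorem B.

Since $\eta_i(s)\to Jv_i$ as $s\to0$,
$$\|F(a)-F(b)-J(a-b)\|_*=o(\|a-b\|)\qquad\text{as }a,b\to0.\tag{13}$$
By Lemma 1, $F$ is Lipschitz near $0$. Lemma 2, applied to the unit sphere of $V$, gives $W(F(a),\operatorname{Exp}a)=o(\|a\|)$.

For the lower bound, choose smooth functions $u_1,\dots,u_d$ with $Jv_i(u_l)=\delta_{il}$. Testing (13) on $u_l$ gives
$$|a_l-b_l|\le\operatorname{Lip}(u_l)\,W(F(a),F(b))+o(\|a-b\|).$$
Hence $\|a-b\|\le C\,W(F(a),F(b))$ on a small ball. $\square$

## 7. Proof of Theorem D

We first recall two classical facts, with proofs.

**Lemma 9.** Let $n\ge3$, and let $Z\subset\mathbb T^n$ be a Borel set of Hausdorff dimension $0$. The following measures vanish on all Borel subsets of $Z$:

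(a) every finite signed measure $\sigma\in\mathcal H$;

(b) every finite $\mathbb R^n$-valued measure $\eta$ with $\operatorname{div}\eta=0$.

*Proof.* By regularity it suffices to treat a compact set $K\subset Z$.

(a) Cover $K$ by finitely many balls $B(x_i,r_i)$ centred in $K$, with $\sum r_i^{n-2}<\varepsilon$. Put
$$\chi=\max_i\min\{1,(2-d(\cdot,x_i)/r_i)_+\}.$$
This function is Lipschitz, and $\|\nabla\chi\|^2\le C\varepsilon$. As $\varepsilon\to0$ it tends to $\mathbf 1_K$ pointwise and boundedly. So $\sigma(K)=0$.

(b) The $i$-th coordinate projection $K_i$ of $K$ is Lebesgue-null. Take smooth functions $0\le b_j\le1$ on $\mathbb T$ tending pointwise to $\mathbf 1_{K_i}$. Let $f_j$ be the primitive of $b_j-\int b_j$ vanishing at $0$. Then $f_j\to0$ uniformly, and $f_j'\to\mathbf 1_{K_i}$ pointwise and boundedly. For smooth $\phi$,
$$0=\int\nabla\big(\phi(x)f_j(x_i)\big)\cdot d\eta\longrightarrow\int_{\{x_i\in K_i\}}\phi\,d\eta_i.$$
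So the restriction of $\eta_i$ to $\{x_i\in K_i\}\supset K$ is zero. $\square$

We use the following theorem of Einsiedler and Lindenstrauss [EL, Theorem 1.1]. *For a totally irreducible, not virtually cyclic $\mathbb Z^d$-action by automorphisms of a solenoid, every ergodic invariant probability measure is Haar measure or has zero entropy for every element of the action.* Total irreducibility means that no finite-index subgroup preserves a proper infinite closed subgroup.

**Step 1: structure of invariant measures.** Write $A=A_1$. The natural extension of $\Gamma$ is a faithful $\mathbb Z^2$-action, so it is not virtually cyclic. It acts on the solenoid dual to $\mathbb Z[B_1^{\pm1},B_2^{\pm1}]\mathbb Z^n$.

A finite-index subgroup contains a positive power of $B_1$, so it generates a ring spanning the field $\mathbb Q[B_1]$. The dual group is a finitely generated rank-one module over that ring, so its nonzero submodules have finite index. The action is therefore totally irreducible.

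By the theorem and ergodic decomposition, each $\mu\in I_\Gamma$ has the form
$$\mu=cm+\nu,\qquad0\le c\le1,$$
where $\nu\ge0$ is invariant and has zero entropy for $A$. Zero entropy implies that each $A^j$ is injective on a Borel set of full $\nu$-measure [Wa, Chapter 4].

It also implies that $\nu$ is carried by a set of dimension $0$. To see this, take a finite partition $\alpha$ of small diameter. The atoms of $\alpha_N=\bigvee_{j<N}A^{-j}\alpha$ have diameter at most $C\theta^N$. Let $\varepsilon>0$. By the Shannon–McMillan–Breiman theorem, $\nu$-almost every $x$ satisfies $\nu(\alpha_N(x))\ge e^{-\varepsilon N}$ for all large $N$. At most $e^{\varepsilon N}$ atoms have that much mass. So these points form a set of dimension at most $\varepsilon/|\log\theta|$. Intersect these sets over a sequence $\varepsilon\to0$.

**Step 2: the singular part has zero velocity.** Parametrize a rectifiable curve $\mu_t=c_tm+\nu_t$ in $I_\Gamma$ so that it is 1-Lipschitz. Take a field $v_t$ solving the continuity equation with $\|v_t\|_{L^2(\mu_t)}\le1$.

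Differentiate the identity $\mu_t(u\circ A^j-u)=0$ for $u$ in a countable $C^1$-dense family of smooth functions. We find that, for almost every $t$ and all $j\ge1$, the vector measure
$$(A^j)_\#\big((A^jv_t)\mu_t\big)-v_t\mu_t$$
is divergence-free.

Restrict it to a set of dimension $0$ carrying $\nu_t$. The contribution of $c_tm$ vanishes there, while the contribution of $\nu_t$ is absolutely continuous with respect to $\nu_t$. So Lemma 9(b) gives
$$(A^j)_\#\big((A^jv_t)\nu_t\big)=v_t\nu_t.$$
Since $A^j$ is injective on a set of full $\nu_t$-measure, comparing total variations yields
$$\int|A^jv_t|\,d\nu_t=\int|v_t|\,d\nu_t.$$
As $A$ is expanding, letting $j\to\infty$ shows that $v_t=0$ $\nu_t$-almost everywhere.

**Step 3: conclusion.** For smooth $u$ and $a<b$, Step 2 and Cauchy–Schwarz give
$$|\mu_b(u)-\mu_a(u)|=\Big|\int_a^b\!\!\int\langle\nabla u,v_t\rangle\,d\mu_t\,dt\Big|\le(b-a)\|\nabla u\|.$$
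So $\mu_b-\mu_a\in\mathcal H$. Lemma 9(a) gives $\nu_a=\nu_b$. Comparing total masses gives $c_a=c_b$, and so $\mu_a=\mu_b$. $\square$

## 8. Scope of the results

**The atoms in Theorem A.** Take $\Gamma=\{\times2,\times3\}$, and suppose $\mu\ne m$ is atomless and invariant. By Lemmas 1 and 2, the curve $(1-t)m+t\mu$, $0\le t\le\frac12$, is Lipschitz and has one-sided velocity $J^{-1}(\mu-m)\neq0$. So Furstenberg's conjecture is equivalent to the statement that no nonzero vector is a one-sided velocity of atomless invariant measures. Theorem A does not decide the conjecture, and removing its atoms would disprove it.

**Finiteness of $\Gamma$ is needed.** Let $\Gamma$ consist of all the maps $x\mapsto dx$ of $\mathbb T$, $d\ge2$. Then $\dim E_\Gamma=2$ by [Kl]. An invariant measure has $\hat\mu(k)=c$ for all $k\ge1$. The number $c$ is real, since otherwise a finite measure would have the unbounded primitive $\sum_{k\ge1}k^{-1}\cos2\pi kx$. Thus $I_\Gamma=\{(1-c)m+c\delta_0:0\le c\le1\}$. One-sided velocities form a ray, and no nonzero vector is integrable. So integrability is not a formal consequence of being fixed.

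**Remaining cases.** For non-diagonalizable families I have not determined whether the vectors outside $E_\Gamma^{ss}$ are integrable. The proof of Theorem D does not cover $n=2$, where Lemma 9(a) fails.
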